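\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{\bf Cubic Extremal Transition and the Residue\\ of the Quantum Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{plan}{Plan of the paper}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}

\maketitle

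\begin{abstract}
We give a short proof of Mi's theorem comparing the quantum $D$-modules on the two sides of a cubic extremal transition. The theorem is read off from the residue of the connection along the transition divisor, and no differential equation has to be solved explicitly.
\end{abstract}

\tableofcontents

\section{Introduction}

Reid's fantasy \cite{Reid} suggests that Calabi-Yau 3-folds form a single web, linked by flops and extremal transitions. In an extremal transition one contracts a subvariety and then deforms the resulting singularities away. To carry mirror symmetry along this web, one has to know what each surgery does to Gromov-Witten theory. Li and Ruan \cite{LR} settled this for flops and for transitions that contract finitely many curves. The next case in Wilson's classification \cite{Wilson} is Type II, where a divisor is contracted to a point.

A Type II transition is called \emph{cubic} when the divisor is a cubic surface $S$. Its \emph{local model} starts from $X=\PP(K_S\oplus\cO)$, contracts the zero section to obtain the projective cone over $S$, and smooths the cone to a cubic 3-fold $Y\subseteq\PP^4$. The ambient quantum $D$-modules $\cH(X)$ and $\cH(Y)$ have ranks $6$ and $4$. The main theorem of Mi \cite[Theorem A]{Mi} relates them as follows.

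\begin{thmx}[=Theorem \ref{main}]\label{thmA}
The module $\cH(X)$ continues analytically to a $D$-module $\bar\cH(X)$ on a punctured neighborhood of a divisor $E$ in the extended K\"ahler moduli space. The maximal submodule $\bar\cH^E(X)\subseteq\bar\cH(X)$ with trivial $E$-monodromy satisfies
\[\bar\cH^E(X)|_E\simeq\cH(Y).\]
\end{thmx}

The proof in \cite{Mi} solves the Picard-Fuchs system of $X$ near $E$. It produces six solutions from three auxiliary hypergeometric series in two variables, inspects their monodromy, and continues the $I$-function by Mellin-Barnes integrals. The sequel \cite{Mi4}, on transitions of degree 4, omits the integrals and is the shortest earlier argument we know. It still needs a full basis of series solutions, which have to be found, checked against the equations and shown to converge.

Two later works are much more general and use heavier tools. Mi and Shoemaker \cite{MS} treat toric hypersurfaces through quantum Serre duality and the crepant transformation theorem, and recover $\cH(Y)$ as a subquotient. S.-Y.~Lee, C.-L.~Wang and S.-S.~Wang \cite{LWW} compare big quantum cohomology under Type II transitions of 3-folds by degeneration and reconstruction.

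Our proof works with the equations alone. Let $x=0$ be the equation of $E$, and let $u=zx\partial_x$. One combination of the two Picard-Fuchs operators of $X$ is divisible by $x$, which gives a third operator. The three operators define a vector bundle with a logarithmic connection along $E$. Two substitutions then finish the proof.
\begin{itemize}
\item Setting $x=0$ shows that the residue $R$ satisfies $R(3R-1)(3R-2)=0$. Hence the monodromy invariant part restricts to $\ker R\simeq\coker R$.
\item Setting $x=u=0$ computes $\coker R$. Two operators vanish, and the third becomes the Picard-Fuchs operator of $Y$.
\end{itemize}
No auxiliary series, convergence estimate or contour integral is involved. We quote two results: the mirror theorem, which as in \cite{Mi} only serves to write down $\cH(X)$ and $\cH(Y)$, and the textbook normal form of an ordinary differential equation at a simple pole.

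Several ingredients come from earlier work. The coordinates near $E$ and the first two operators are those of \cite{Mi}, which follows Lee, Lin and Wang \cite{LLW}. Our frame is a ``naive quantization'' of a cohomology basis in the sense of \cite{LLW2}. Iritani and Xiao \cite{IX} used residues of the quantum connection to describe conifold transitions and some toric degenerations. Closest to our argument is the observation in the introduction of \cite{LWW} that, in degree at most $4$, the Picard-Fuchs ideal of $X$ extends over $E$ and restricts to that of $Y$. Our second substitution reproves this in degree $3$. The frame and the first substitution are what turn this identity of ideals into a statement about monodromy.

The same method proves the theorem for the Calabi-Yau example of \cite[Theorem D]{Mi}.

\begin{thmx}[=Theorem \ref{quintic}]\label{thmB}
Theorem \ref{thmA} also holds when $X$ is the blow-up of a quintic 3-fold at an ordinary triple point and $Y$ is a smooth quintic.
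\end{thmx}

We also deduce that a linear map carries the continued $I$-function of $X$ to that of $Y$ (Corollary \ref{Ifun}; compare \cite[Theorem B]{Mi}), although we do not compute its entries. Exchanging the two coordinates gives the relation with FJRW theory in \cite[Theorem C]{Mi}.

\begin{plan}
Section 2 contains the definitions and a classical lemma on residues. Theorem \ref{thmA} is proved in Sections 3.1 and 3.2. The rest of the paper is not needed for it: Section 3.3 treats the $I$-functions, Section 4 the quintic, and Section 5 the FJRW $D$-module.
\end{plan}

\section{Quantum $D$-modules and Residues}

\subsection{Ambient quantum $D$-modules}

Let $Z$ be a smooth hypersurface in a smooth projective toric variety $P$, with $Z$ and $-K_P-Z$ nef. Put $H_Z=H^*(P,\CC)/\mathrm{Ann}[Z]$. Multiplication by $[Z]$ embeds $H_Z$ in $H^*(P,\CC)$, so by working in $H_Z$ we may omit the Euler factor $[Z]$ written in \cite{Mi}. Let $\delta_{q_i}=q_i\partial_{q_i}$, and let $\DD_q$ be the ring generated by the operators $z\delta_{q_i}$ over $\CC[z,q_i^{\pm1}]$.

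The ambient quantum $D$-module of $Z$ is the cyclic module generated by the $H_Z$-valued small $J$-function. By Givental's mirror theorem \cite[Theorem 0.1]{Giv}, this function agrees with the hypergeometric series $I^Z$ up to an invertible scalar factor and a change of variables. Theorem \ref{thmA} is formulated in the variables of $I^Z$ (see \cite[Remark 2.5]{Mi}), so that
\[\cH(Z)=\DD_q\cdot I^Z.\]
Whenever we speak of flat bundles or monodromy, $z$ is an arbitrary fixed nonzero complex number, and we pass to holomorphic coefficients.

\begin{notation}
For a nilpotent class $c$, put $[c]_n=\prod_{m=1}^n(c+mz)$ if $n\ge0$, and $1/[c]_n=\prod_{m=n+1}^0(c+mz)$ if $n<0$. Then
\begin{equation}\label{shift}
\frac{c+nz}{[c]_n}=\frac1{[c]_{n-1}}\ \text{ for all }n\in\ZZ,\qquad c\text{ divides }\frac1{[c]_n}\ \text{ for }n<0.
\end{equation}
\end{notation}

\subsection{Logarithmic connections and trivial monodromy}

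Let $\Omega\subseteq\CC\times\CC^*$ be open, with coordinates $(x,y)$, and let $E=\Omega\cap\{x=0\}$. A \emph{logarithmic connection} is a holomorphic vector bundle $V$ on $\Omega$ with commuting actions of $\delta_x$ and $\delta_y$ satisfying the Leibniz rule. Its \emph{residue} is the $\cO_E$-linear endomorphism $R$ of $V|_E=V/xV$ induced by $\delta_x$. As $R$ commutes with $\delta_y$, its kernel and cokernel are flat bundles on $E$. A \emph{solution} of a $D$-module is a local $D$-linear map from it to $\cO$.

On a punctured tubular neighborhood of $E$, the flat sections fixed by the monodromy around $E$ span the maximal submodule $V^E$ with trivial $E$-monodromy. It extends uniquely across $E$ as a flat bundle without poles, and $V^E|_E$ means the restriction of this extension.

\begin{lemma}\label{residue}
Suppose that the eigenvalues of $R$ lie in $[0,1)$.
\begin{enumerate}
\item[(1)] $V^E|_E=\ker R$ as flat bundles on $E$.
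\item[(2)] The solutions of $V$ with trivial $E$-monodromy extend holomorphically across $E$, and restrict bijectively to the solutions of $\coker R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following classical fact \cite[Chapter 4, Theorem 4.1]{CL}. If a matrix $A(x)$ is holomorphic near $0$ and no two eigenvalues of $A(0)$ differ by a nonzero integer, then $x\Phi'=A\Phi$ has a fundamental matrix $G(x)x^{A(0)}$, with $G$ holomorphic and $G(0)=1$.

Work on a small polydisc centered at $(0,y_0)\in E$. By this fact, the restriction of $V$ to $y=y_0$ has a frame $s=(s_1,\dots,s_r)$ with $\delta_xs=sR_0$, where $R_0$ is a constant matrix representing $R$. Since $\delta_y$ has no pole, $s$ extends to a frame on the polydisc with $\delta_ys=0$. Then $\delta_xs-sR_0$ is killed by $\delta_y$ and vanishes at $y=y_0$, so it is zero.

The flat sections off $E$ are therefore $sx^{-R_0}c$, and the solutions are $s\mapsto c'x^{R_0}$, for constant columns $c$ and rows $c'$. As $R_0$ has no nonzero integer eigenvalue, they are single-valued exactly when $R_0c=0$ and $c'R_0=0$, respectively. In that case they equal $sc$ and $s\mapsto c'$. These are holomorphic across $E$, and their restrictions are precisely the flat sections of $\ker R$ and the solutions of $\coker R$.
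\end{proof}

\section{The local model}

Let $\widetilde X=\PP(\cO_{\PP^3}(-1)\oplus\cO_{\PP^3})$, which is the blow-up of $\PP^4$ at a point. Let $h$ and $\xi$ be the pullbacks of the hyperplane classes of $\PP^3$ and $\PP^4$, and let $e=\xi-h$. Then $H^*(\widetilde X)=\CC[h,\xi]/(h^4,\xi e)$. Since $K_S=\cO_S(-1)$, the 3-fold $X=\PP(K_S\oplus\cO)$ is a hypersurface of class $3h$ in $\widetilde X$. Thus $H_X=\CC[h,\xi]/(h^3,\xi e)$. Here $h^3=\xi^3-e^3$, so $H_X$ has the basis
\begin{equation}\label{basis}
1,\ \xi,\ \xi^2,\ \xi^3,\ e,\ e^2.
\end{equation}
For the cubic 3-fold we have $H_Y=\CC[p]/(p^4)$, where $p$ is the hyperplane class.

\subsection{The quantum $D$-modules}

The $I$-functions are
\[I^X=\sum_{d_1,d_2\ge0}A_{d_1,d_2}\,q_1^{d_1+h/z}q_2^{d_2+\xi/z},\qquad
A_{d_1,d_2}=\frac{[3h]_{3d_1}}{[h]_{d_1}^4\,[\xi]_{d_2}\,[e]_{d_2-d_1}},\]
\[I^Y=\sum_{d\ge0}\frac{[3p]_{3d}}{[p]_d^5}\,y^{d+p/z}.\]
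Put $x=q_1^{-1}$ and $y=q_1q_2$, and write
\[u=z\delta_x=z\delta_{q_2}-z\delta_{q_1},\qquad v=z\delta_y=z\delta_{q_2},\qquad w=v-u=z\delta_{q_1},\]
\[f(t)=3(3t+z)(3t+2z).\]

\begin{lemma}\label{operators}
The series $I^X$ is annihilated by
\[P_1=xw^3-f(w)u,\qquad P_2=uv-xy,\qquad P_3=vw^3-yf(w).\]
The annihilator of $I^Y$ in $\DD_y$ is generated by $P_Y=v^4-yf(v)$.
\end{lemma}

\begin{proof}
The operators $w,v,u$ multiply the $(d_1,d_2)$ term of $I^X$ by $h+d_1z$, $\xi+d_2z$ and $e+(d_2-d_1)z$, respectively. By \eqref{shift},
\begin{align*}
(h+(d_1+1)z)^3A_{d_1+1,d_2}&=f(h+d_1z)\,(e+(d_2-d_1)z)\,A_{d_1,d_2},\\
(\xi+(d_2+1)z)\,(e+(d_2+1-d_1)z)\,A_{d_1,d_2+1}&=A_{d_1,d_2}.
\end{align*}
The boundary terms $h^3A_{0,d_2}$ and $\xi(e-d_1z)A_{d_1,0}$ vanish, being divisible by $h^3$ and $\xi e$. Hence $w^3I^X=q_1f(w)uI^X$ and $uvI^X=q_2I^X$, that is, $P_1I^X=P_2I^X=0$. Since $v$ commutes with $x$ and $w$ commutes with $xy$, we have
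\[vP_1+f(w)P_2=xP_3,\]
so $P_3I^X=0$.

The ratio of the $(d+1)$-st to the $d$-th coefficient of $I^Y$ is $f(p+dz)/(p+(d+1)z)^4$. Together with $p^4=0$, this gives $P_YI^Y=0$. The operator $P_Y$ is monic of order $4$, and the series $v^jI^Y$, $0\le j\le3$, are independent over $\CC[z,y^{\pm1}]$ because their leading coefficients are $1,p,p^2,p^3$. Division by $P_Y$ gives the last claim.
\end{proof}

Let $B=\CC[z,x,y,(x+27)^{-1}]$, let $\cD$ be the ring generated by $u,v$ over $B$, and put $M=\cD\cdot I^X$. Note that $x$ is not inverted.

\begin{lemma}\label{frame}
We have $M=\cD/(\cD P_1+\cD P_2+\cD P_3)$, and $M$ is free over $B$ on the images of
\[1,\ v,\ v^2,\ v^3,\ u,\ u^2.\]
\end{lemma}

\begin{proof}
Call the quotient $N$. Filter $\cD$ by the order in $u,v$, so that symbols lie in the polynomial ring $B[u,v]$. The symbol of $P_2$ is $uv$. Modulo $uv$, the symbols of $P_1$ and $P_3$ are
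\[xv^3-(x+27)u^3\qquad\text{and}\qquad v^4.\]
The six monomials therefore span $B[u,v]$ modulo the three symbols. By induction on the order they span $N$, and we obtain surjections $B^6\to N\to M$.

Apply the six monomials to $I^X$ and remove the factor $q_1^{h/z}q_2^{\xi/z}$. The results are $H_X$-valued power series whose constant terms are the basis \eqref{basis}. They are thus independent over the fraction field of $\CC[z^{\pm1}][[q_1,q_2]]$, which contains $B$. So $B^6\to M$ is injective, and both surjections are isomorphisms.
\end{proof}

\subsection{Analytic continuation and the residue}

Inverting $x$ and $y$ in $M$ gives the same module as inverting $1+27q_1$ in $\cH(X)$. By Lemma \ref{frame}, $\cH(X)$ is therefore a flat bundle of rank $6$ on the whole connected set
\[U=\{(x,y): x\ne0,-27,\ y\ne0\}.\]
This set contains all points of $(\CC^*)^2$ near $q_1=q_2=0$. It also contains the punctured neighborhood $\{0<|x|<27,\ y\neq0\}$ of the divisor
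\[E=\{x=0,\ y\ne0\}.\]
The analytic continuation $\bar\cH(X)$ is the restriction of the flat bundle to this neighborhood. By Lemma \ref{frame} again, $M$ extends it across $E$ as a logarithmic connection $V$, with residue $R=u/z$.

\begin{thm}\label{main}
The maximal submodule $\bar\cH^E(X)\subseteq\bar\cH(X)$ with trivial $E$-monodromy satisfies
\[\bar\cH^E(X)|_E\simeq\cH(Y).\]
\end{thm}

\begin{proof}
First set $x=0$. Since $ux=x(u+z)$, the ideal $x\cD$ is two-sided, and
\[\cD/x\cD=\CC[z,y]\langle v\rangle[u]\]
with $u$ central. Let $I$ be the class of $I^X$ in $M/xM$. The relation $P_2$ gives $uvI=0$, and then $P_1$ gives
\[0=f(v-u)\,uI=f(-u)\,uI=3u(3u-z)(3u-2z)I.\]
As $u$ is central and $I$ is a generator, it follows that
\begin{equation}\label{minpoly}
R(3R-1)(3R-2)=0.
\end{equation}
So Lemma \ref{residue} applies, and $V|_E=\ker R\oplus\im R$ as flat bundles. Hence
\[\bar\cH^E(X)|_E=\ker R\simeq\coker R.\]

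Now set $u=0$ as well. This turns $(P_1,P_2,P_3)$ into $(0,0,P_Y)$, so Lemma \ref{frame} gives
\[M/(xM+uM)=\CC[z,y]\langle v\rangle\big/\CC[z,y]\langle v\rangle P_Y.\]
Over $y\ne0$ the left side is $\coker R$, and the right side is $\cH(Y)$ by Lemma \ref{operators}.
\end{proof}

\subsection{The $I$-functions}

The isomorphism $\coker R\simeq\cH(Y)$ sends the class of $I^X$ to $I^Y$. This has the following consequence, in which $z$ is given the degree of a divisor class.

\begin{cor}\label{Ifun}
The series $I^X$ converges for $|x|>27$. Let $\bar I^X$ be its continuation in $x$, along any path in $\CC\setminus\{0,-27\}$, to $0<|x|<27$. There is a degree-preserving $\CC[z^{\pm1}]$-linear map $L:H_X[z^{\pm1}]\to H_Y[z^{\pm1}]$ such that
\[I^Y(y)=\lim_{x\to0}L\bar I^X(x,y).\]
\end{cor}

\begin{proof}
First let $z=1$. For nilpotent $c$, the products $\prod_{m=1}^n(1+c/m)^{\pm1}$ grow at most polynomially in $n$. Up to a polynomial factor, $A_{d_1,d_2}$ is thus bounded by $(3d_1)!/(d_1!^3d_2!)\le27^{d_1}/d_2!$, which gives convergence.

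Identify a solution of $V$ with its value on the generator $I^X$. By Lemma \ref{frame} and its proof, the six components of $\bar I^X$ form a basis of solutions. By Lemma \ref{residue}(2), there is a unique linear map $L_1:H_X\to H_Y$ such that $L_1\bar I^X$ is holomorphic across $E$ and restricts to $I^Y$. A loop around $y=0$ multiplies $\bar I^X$ by $\exp(2\pi i\xi)$ and $I^Y$ by $\exp(2\pi ip)$. Uniqueness gives $L_1\exp(2\pi i\xi)=\exp(2\pi ip)L_1$, and hence $L_1\xi=pL_1$ by nilpotence.

For general $z$, let $\mu$ act by $k$ on classes of complex degree $k$. By homogeneity,
\[\bar I^X(x,y;z)=z^{-\mu}z^{2\xi}\,\bar I^X(x,y/z^2;1),\qquad I^Y(y;z)=z^{-\mu}z^{2p}\,I^Y(y/z^2;1).\]
So $L=z^{-\mu}L_1z^{\mu}$ has the required properties.
\end{proof}

\section{A global example}

In this section $Y$ is a smooth quintic 3-fold, and $X$ is the blow-up of a quintic at its only singularity, an ordinary triple point. Then $X\subseteq\widetilde X$ has class $3h+2\xi$, and
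\[H_X=\CC[h,\xi]/(\xi e,\ h^2(5h-2\xi)).\]
Since $h^2(5h-2\xi)=3\xi^3-5e^3$, the classes \eqref{basis} are still a basis. The $I$-functions are those of Section 3 with the numerators replaced by $[3h+2\xi]_{3d_1+2d_2}$ and $[5p]_{5d}$. As in Lemma \ref{operators}, over $y\ne0,5^{-5}$ the module $\cH(Y)$ is the flat bundle defined by
\[Q_Y=v^4-5y\prod_{m=1}^4(5v+mz).\]

\begin{thm}\label{quintic}
Let $E=\{x=0,\ y\ne0,5^{-5}\}$. The module $\cH(X)$ continues analytically to a $D$-module $\bar\cH(X)$ on a punctured neighborhood of $E$, and $\bar\cH^E(X)|_E\simeq\cH(Y)$.
\end{thm}

\begin{proof}
\emph{The operators.} Put $\ell=3w+2v=5v-3u$ and $g=(\ell+z)(\ell+2z)$. Comparing neighboring coefficients as in Lemma \ref{operators}, and using $h^4=\xi e=0$, we get
\[w^4I^X=q_1(\ell+3z)guI^X=\ell q_1guI^X,\qquad uvI^X=q_2gI^X=\ell q_2(\ell+z)I^X.\]
We now cancel a factor $\ell$ on the left, as in \cite{MM}. Since $15w^4-4w^2uv=\ell w^2(5w-2v)$, the series
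\[\big(w^2(5w-2v)-15q_1gu+4q_2w^2(\ell+z)\big)I^X\]
is killed by $\ell$. Its $(0,0)$ coefficient is $h^2(5h-2\xi)=0$, and $\ell$ acts invertibly on every other term. So the series is zero, and $I^X$ is annihilated by
\begin{align*}
Q_1&=xw^2(5w-2v)-15gu+4x^2yw^2(\ell+z),\\
Q_2&=uv-xyg,\\
Q_3&=x^{-1}(vQ_1+15gQ_2)\\
&=vw^2(5w-2v)+4xy(v+z)w^2(\ell+z)-15y\textstyle\prod_{m=1}^4(\ell+mz).
\end{align*}

\emph{The frame.} Let $\sigma_i$ be the symbol of $Q_i$. At $x=0$ we have $\sigma_2=uv$ and, modulo $uv$,
\[\sigma_1=-135u^3,\qquad\sigma_3=3(1-5^5y)v^4-1215yu^4.\]
Consider the following lists of binary forms of degrees $2$, $3$ and $4$:
\[(\sigma_2,u^2,v^2),\qquad(u\sigma_2,v\sigma_2,\sigma_1,v^3),\qquad(u^2\sigma_2,uv\sigma_2,v^2\sigma_2,u\sigma_1,\sigma_3).\]
Let $\theta(x,y)$ be the product of their determinants in the monomial bases. Then $\theta(0,y)$ is a nonzero constant times $1-5^5y$. Over $B=\CC[z,x,y,\theta^{-1}]$ each list is a basis of the forms of its degree, so $1,v,v^2,v^3,u,u^2$ span $B[u,v]/(\sigma_1,\sigma_2,\sigma_3)$.

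The proof of Lemma \ref{frame} now shows that $M=\cD\cdot I^X$ is free of rank $6$ over this $B$, with relations $Q_1,Q_2,Q_3$. Thus $\cH(X)$ is a flat bundle on the connected dense set $\{xy\theta\ne0\}$, and $M$ extends it logarithmically across $E$.

\emph{The residue.} At $x=0$, the relations $Q_2$ and $Q_1$ give $uvI=0$ and $(z-3u)(2z-3u)uI=0$, so \eqref{minpoly} holds. At $x=u=0$, the triple $(Q_1,Q_2,Q_3)$ becomes $(0,0,3Q_Y)$. As in Theorem \ref{main}, we conclude that $\bar\cH^E(X)|_E=\ker R\simeq\coker R\simeq\cH(Y)$.
\end{proof}

\section{The FJRW $D$-module}

Let $W$ be the Fermat cubic in four variables. The FJRW $D$-module $\cL(W)$ of \cite[Definition 5.1]{Mi} is the local system spanned by the two components of Acosta's regularized $I$-function \cite{Acosta}. Up to constant factors, these are
\[\Phi_\alpha(x)=\sum_{l\ge0}\frac{(-1)^l\,\Gamma(l+\alpha)^4}{\Gamma(3l+3\alpha)\,\Gamma(l+\alpha+1)}\,x^{l+\alpha},\qquad\alpha=\tfrac13,\ \tfrac23.\]
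Let $X$ be as in Section 3 or Section 4. We work near $x=y=0$ and put $F=\{y=0,\ x\ne0\}$. Let $\Sol^E$ and $\Sol^F$ be the local systems of solutions of $\bar\cH(X)$ with trivial monodromy around $E$ and $F$, respectively. The following is \cite[Theorem C]{Mi}, with the quotient formed as in the proof given there.

\begin{thm}
Restriction to $F$ induces an isomorphism $\big(\Sol^F/(\Sol^F\cap\Sol^E)\big)\big|_F\simeq\cL(W)$.
\end{thm}

\begin{proof}
We have not inverted $y$ in $B$, so $M$ is also a logarithmic connection along $F$. Modulo $y$ the operator $v$ is central, and the second and third relations give $uvI=v^4I=0$. The residue along $F$ is therefore nilpotent, and Lemma \ref{residue}(2) applies with $x$ and $y$ exchanged.

Setting $y=v=0$ kills the second and third relations, and turns the first into a nonzero constant multiple of
\[x\delta_x^3+3\delta_x(3\delta_x-1)(3\delta_x-2).\]
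So $\Sol^F$ restricts isomorphically to the solutions of this operator. The ratio of the coefficients of $x^n$ and $x^{n-1}$ in $\Phi_\alpha$ is $-(n-1)^3/\big(3n(3n-1)(3n-2)\big)$, so $1,\Phi_{1/3},\Phi_{2/3}$ is a basis of these solutions. Restriction commutes with the monodromy around $x=0$. Hence $\Sol^F\cap\Sol^E$ corresponds to the constants, and the quotient is $\cL(W)$.
\end{proof}

\end{document}
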